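\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dm}{d_{\min}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Bin}{\mathrm{Bin}}

\title[From list decoding to the $q$-ary symmetric channel]{From List Decoding to the $q$-ary Symmetric Channel: The Optimal Distance Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pernice, Sprumont and Wootters proved that linear codes achieving list-decoding capacity also achieve capacity on the $q$-ary symmetric channel (qSC) when $\dm=\omega(q^3)$. We show that for arbitrary codes over arbitrary, possibly growing, alphabets, the conclusion holds if and only if $\dm\to\infty$. For general list size $L$ we find the distance that nearest-codeword decoding needs, including the constant in front of $\log L$. We also show that the decoding probability of an additive code has a transition of width $O(\sqrt{\log q/\dm})$, which is optimal, and that linear codes with $\dm\to\infty$ have a sharp transition however large the field is.
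\end{abstract}

\maketitle

\section{Introduction}

A code of length $n$ over an alphabet $\Sigma$ of size $q$ is a set $C\subseteq\Sigma^n$ with at least two elements. Its rate is $\frac1n\log_q|C|$, and its minimum distance $\dm$ is the least Hamming distance between two codewords. We call $C$ \emph{additive} if $\Sigma$ is an abelian group and $C$ is a subgroup, and \emph{linear} if $\Sigma=\F_q$ and $C$ is a subspace.

We compare two models of noise. The $q$-ary symmetric channel qSC$_p$ changes each symbol independently with probability $p$, to a uniformly random other symbol. The receiver must identify the transmitted codeword with high probability. In list decoding, an adversary changes up to $pn$ symbols and the receiver may answer with a list. The code is \emph{$(p,L)$-list-decodable} if no Hamming ball of radius $pn$ holds more than $L$ codewords. In both models the best achievable rate is $1-h_q(p)$, where $h_q$ is the $q$-ary entropy function (see \cite{GRS}).

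Pernice, Sprumont and Wootters \cite{PSW} turned this coincidence into an implication. They showed that linear codes achieving list-decoding capacity also achieve capacity on the qSC$_p$, provided that $\dm=\omega(q^3/(1-p)^2)$. Kougang-Yombi and H\k{a}z{\l}a \cite{KH} then treated nonlinear codes. They showed that for fixed $q$, a $(p,L)$-list-decodable family with $\dm=\omega(\log(nL))$ is reliable on the qSC$_{p'}$ for each fixed $p'<p$.

\medskip
\paragraph{\textbf{Our question.}}
The first result needs linearity and a distance that grows with $q$. The second needs a fixed alphabet and a distance that grows faster than $\log n$. An example in \cite{PSW} shows that some assumption on the distance is unavoidable. What is the right assumption?

\subsection{Our Results}
Our main theorem gives the exact answer. Capacity is meant in the sense of \cite{PSW}; see Definition~\ref{def:cap}.

\begin{theorem}\label{thm:main}
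Fix $p\in(0,1)$. Let $\{C_n\}$ be any codes, over alphabets of any sizes $q_n$ with $p\le 1-1/q_n$, that achieve list-decoding capacity at radius $p$. Then $\{C_n\}$ achieves capacity on the qSC$_p$ if and only if $\dm(C_n)\to\infty$.
\end{theorem}

It follows from a finite-length bound. Write
\[
\theta(p):=\frac{p}{(q-1)(1-p)},\qquad Z(p):=1-(1-p)\big(1-\sqrt{\theta(p)}\big)^2 ,
\]
so that $Z(p)$ is the Bhattacharyya parameter of the qSC$_p$. Let $\Pe(p)$ be the maximum, over transmitted codewords $c$, of the probability that $c$ is not the unique closest codeword to the output of the qSC$_p$.

\begin{theorem}\label{thm:finite}
Let $0<p<1-1/q$ and $\gamma:=(1-\theta(p))/2$. For every $(p,L)$-list-decodable code, every $0<p'\le p$ and every integer $m\ge0$,
\[
\Pe(p')\le (L-1)\,Z(p')^{\dm}+\frac{L}{\gamma}(1-\gamma)^m+\Pr\big[\Bin(n,p')>pn-m\big].
\]
\end{theorem}

Fix $q$ and $p$, and take $m=\lceil\gamma^{-1}\ln L+\sqrt n\rceil$. Then $\Pe(p')\to0$ whenever
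\begin{equation}\label{eq:cond}
\dm-\frac{\ln L}{\ln(1/Z(p))}\to\infty\qquad\text{and}\qquad p-p'=\frac{\ln L}{\gamma n}+\omega\Big(\frac1{\sqrt n}\Big).
\end{equation}
Compared with \cite{KH}, this removes the $\log n$ and replaces $\omega(\log L)$ by a constant multiple of $\log L$. It also replaces the fixed gap $p-p'$ by a vanishing one when $\log L=o(n)$. Appendix~\ref{app:tight} shows that the constant $1/\ln(1/Z(p))$ cannot be lowered for nearest-codeword decoding. It shows that distance of order $\log L$ is needed for any decoder, even for linear codes, and that the term $\omega(1/\sqrt n)$ is needed too.

The engine of \cite{PSW} is a sharp transition theorem, which assumes no list-decodability. For an additive code let $g(p)$ be the success probability of maximum-likelihood decoding on the qSC$_p$; note that $1-g\le\Pe$. For linear codes with $\dm\ge 4q$, they prove that
\[
(1-g(p_0))\,g(p_1)\le\exp\Big(-\frac{1-p_1}{4}\cdot\frac{\sqrt{\dm}}{q^{3/2}}\,(p_1-p_0)\Big).
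\]
We improve this as well.

\begin{theorem}\label{thm:threshold}
Let $0\le p_0<p_1\le1-1/q$ and $\delta:=p_1-p_0$.
\begin{enumerate}
\item[(a)] Every additive code satisfies
\[
\Pe(p_0)\,g(p_1)^2\le\exp\Big(-\frac{\delta^2\dm}{36\ln q}\Big).
\]
\item[(b)] Every linear code with $\dm\ge2$, over any finite field, satisfies
\[
\Pe(p_0)\,g(p_1)^2\le2\exp\Big(-\frac{\delta^3\dm}{864\ln\dm}\Big).
\]
\end{enumerate}
\end{theorem}

Part (a) narrows the transition from width $O(q^{3/2}/\sqrt{\dm})$ to width $O(\sqrt{\log q/\dm})$. This is optimal for additive codes, which need not have a sharp transition at all when $\log q$ is comparable to $\dm$ (Proposition~\ref{prop:additive}). Part (b) shows that for linear codes, $\dm\to\infty$ always suffices.

Finally, the implication extends to other channels. Call a channel $W$ from $\Sigma$ to a finite set \emph{fully symmetric} if for each permutation $\sigma$ of $\Sigma$ there is a permutation $\sigma'$ of the outputs with $W(\sigma'y|\sigma x)=W(y|x)$. Examples are the erasure channel, channels with both errors and erasures, and all binary symmetric channels with finite output. Let $Z(W):=\sum_y\sqrt{W(y|x)W(y|x')}$ for any $x\ne x'$.

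\begin{theorem}\label{thm:channels}
Fix $q$, $0<p<1-1/q$, and a fully symmetric channel $W$ of capacity greater than $1-h_q(p)$, in $q$-ary units. If $C_n$ is $(p,L)$-list-decodable with $\log L=o(n)$ and $L\,Z(W)^{\dm}\to0$, then maximum-likelihood decoding of $C_n$ on $W$ has vanishing maximal error probability.
\end{theorem}

On the erasure channel this handles every erasure probability below $h_q(p)$, which is the capacity limit for rate $1-h_q(p)$. The erasure theorem of \cite{PSW} stops at $p$. The proof is in Appendix~\ref{app:channels}.

\begin{remark}[What remains open]
Theorem~\ref{thm:threshold}(b) gives width $O((\log\dm/\dm)^{1/3})$. We were not able to decide whether linear codes have width $O(1/\sqrt{\dm})$ uniformly in $q$. Also, for decoders other than the nearest-codeword decoder, we determine the distance condition in \eqref{eq:cond} only up to a constant factor.
\end{remark}

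\subsection{Overview of Techniques}
Suppose that $0$ is sent and $z$ is received. Call a nonzero codeword a \emph{rival} of $z$ if it is at least as close to $z$ as $0$ is.

For Theorem~\ref{thm:finite}, there are fewer than $L$ nonzero codewords of weight at most $pn$, and a union bound handles them. For heavier codewords, we generate $z$ by drawing a word $y$ of weight $\lfloor pn\rfloor$ and repairing $m$ of its errors at random. On average, each repair costs a heavy rival at least one unit of its lead over $0$. So a codeword is unlikely to survive unless it had a large lead at $y$. A reflection argument shows that the expected number of codewords with lead $k$ decays geometrically in $k$. No estimate of volumes up to polynomial factors is involved, and this is why no $\log n$ appears.

For Theorem~\ref{thm:threshold}, we replace the indicator of successful decoding by the total likelihood $\Phi(z)$ of the wrong codewords relative to $0$. The moment $\E[\Phi^\lambda]$ bounds the error probability, and $\E[\Phi^{-\lambda}]$ bounds the success probability. The minimum distance forces the first moment to grow exponentially in $p$. A comparison inequality shows that the two moments, taken at nearby noise levels, have product at most $1$. The factor $\ln q$ arises because one coordinate can change $\ln\Phi$ by about that much. Over a very large field, heavy codewords can afford this loss. Light codewords rarely agree with the random error values, so we can treat them as if the errors were erasures.

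\subsection{Related Work}
\paragraph{\textbf{List decoding and random errors.}}
The closest works are \cite{PSW} and \cite{KH}. Treating light codewords by the Bhattacharyya bound, and heavy ones by double counting against the list size, is the strategy of \cite{KH}, who then apply Poltyrev's bound. Our new ingredients here are the repair coupling and the bound on leads. Rudra and Uurtamo \cite{RU} showed that over large alphabets a code of relative distance $\rho$ corrects almost a $\rho$ fraction of random errors. Lemma~\ref{lem:light} uses their idea of counting agreements with random error values.

Theorem~\ref{thm:channels} combines an Elias--Bassalygo type weight bound, as in \cite{KH}, with the principle of Shulman and Feder \cite{SF} that a random-like weight distribution gives random-like performance. For $q=2$, transfers from the binary symmetric channel to other symmetric channels were known; see \cite{PR}.

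\medskip
\paragraph{\textbf{Threshold phenomena.}}
Tillich and Z\'emor \cite{TZ} proved that binary linear codes have transitions of width $O(1/\sqrt{\dm})$, for errors and for erasures. Lemma~\ref{lem:erasure} is a variant of their erasure result and uses their count of pivotal coordinates. A version for all $q$ was claimed in \cite{KCC}, but \cite{PSW} found gaps in its proof. Theorem~\ref{thm:threshold}(b) recovers the qualitative claim.

The two moments of $\Phi$ are close to those in the bounds of Gallager \cite{Gal} and Arimoto \cite{Ari}. Lemma~\ref{lem:compare}(a) is in the spirit of Maurey's property $(\tau)$ \cite{Mau}. Our use of Lemma~\ref{lem:compare}(b) is a form of Samorodnitsky's bound on weight distributions \cite{Sam}, which was extended to all fields in \cite{AHO}.

\section{Conventions and Preliminaries}

\subsection{Noise}
We name two of the symbols of $\Sigma$ as $0$ and $1$. We write $d(\cdot,\cdot)$ for Hamming distance, $\wt(z):=d(z,0)$, and $S_t$ for the set of words of weight $t$. The word $z^{i\to v}$ is $z$ with its $i$th symbol replaced by $v$.

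We write $z\sim p$ for the output of the qSC$_p$ on input $0$, and $\mu_p$, $\E_p$, $\Pr_p$ for its law, expectation and probability. Thus $\mu_p(z)=(1-p)^n\theta(p)^{\wt(z)}$. Subsets of $[n]$ are identified with binary words. On $[0,1-1/q]$ the functions $\theta$ and $Z$ are increasing, and
\begin{equation}\label{eq:theta}
1-\theta(p)=\frac{1-1/q-p}{(1-1/q)(1-p)}\ge1-\frac1q-p .
\end{equation}
For any $f:\Sigma^n\to\mathbb R$, with $v$ a uniformly random nonzero symbol, the product rule gives
\begin{equation}\label{eq:russo}
\frac{d}{dp}\E_p[f]=\sum_{i=1}^n\E_{z\sim p,\,v}\big[f(z^{i\to v})-f(z^{i\to0})\big].
\end{equation}

\subsection{Coding and Decoding}
Permuting the alphabet in a coordinate preserves both distances and the channel. So when we bound $\Pe$ we may assume that $0\in C$ is the transmitted codeword, even if $C$ is nonlinear. The \emph{lead} of a word $x$ at $z$ is
\[
s_x(z):=\wt(z)-d(z,x)=|\{i:z_i=x_i\ne0\}|-|\{i:x_i\ne0,\ z_i=0\}| .
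\]
A rival of $z$ is an $x\in C\setminus\{0\}$ with $s_x(z)\ge0$. For $v\ne0$,
\begin{equation}\label{eq:step}
s_x(z^{i\to v})-s_x(z^{i\to0})=
\begin{cases}0&\text{if }x_i=0,\\ 2&\text{if }x_i=v,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
For $0<p\le1-1/q$, Markov's inequality gives the Bhattacharyya bound
\begin{equation}\label{eq:bhatt}
\Pr\nolimits_p[s_x(z)\ge0]\le\E_p\big[\theta(p)^{-s_x(z)/2}\big]=Z(p)^{\wt(x)} .
\end{equation}

If $C$ is additive, let $\Omega$ consist of one word of least weight from each coset of $C$. For $p\le1-1/q$, the best average success probability of any decoder is $g(p)=\mu_p(\Omega)$. The function $g$ is nonincreasing on this range, because the receiver can add noise of its own.

\begin{definition}\label{def:cap}
Let $\{C_n\}$ have rate $1-h_{q}(p)+o(1)$. It \emph{achieves list-decoding capacity} if for every $L_n\to\infty$ there is $\eps_n\to0$ such that $C_n$ is $(p-\eps_n,L_n)$-list-decodable for all large $n$. It \emph{achieves capacity on the qSC$_p$} if there are $\eps_n\to0$ and possibly randomized decoders that recover each codeword from the qSC$_{p-\eps_n}$ with probability at least $1-\eps_n$.
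\end{definition}

\section{A comparison inequality}

For $\kappa>0$, call $H:\Sigma^n\to\mathbb R$ \emph{$\kappa$-monotone} if $0\le H(z^{i\to v})-H(z^{i\to0})\le\kappa$ for all $z$, $i$ and $v$.

\begin{lemma}\label{lem:compare}
Let $H$ be $\kappa$-monotone and let $p,p'\in[0,1]$.
\begin{enumerate}
\item[(a)] If $p'\ge e^\kappa p$, then $\E_p[e^H]\cdot\E_{p'}[e^{-H}]\le1$.
\item[(b)] If $\Sigma=\{0,1\}$ and $1+p(e^\kappa-1)=e^{\kappa p'}$, then $\ln\E_p[e^H]\le\E_{p'}[H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $n=1$. Adding a constant, we may assume $H(0)=0$. Let $u\in[0,1]$ be the average of $H(v)/\kappa$ over $v\ne0$.

For (a), put $t:=p'u(1-e^{-\kappa})$. By convexity, $\E_p[e^H]\le1+pu(e^\kappa-1)\le1+t$ and $\E_{p'}[e^{-H}]\le1-t$. The product is at most $1$. For (b), the function $u\mapsto\ln(1-p+pe^{\kappa u})$ is convex, and equals $0$ at $u=0$ and $\kappa p'$ at $u=1$. So it is at most $\kappa p'u=\E_{p'}[H]$.

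For $n>1$, define $H^+(y):=\ln\E_{z_n\sim p}[e^{H(y,z_n)}]$ on $\Sigma^{n-1}$. This function is $\kappa$-monotone, and $\E_p[e^{H^+}]=\E_p[e^H]$. In case (a), the one-dimensional inequality says that $\E_{z_n\sim p'}[e^{-H(y,z_n)}]\le e^{-H^+(y)}$. In case (b) it says that $H^+(y)\le\E_{z_n\sim p'}[H(y,z_n)]$. In both cases the claim follows by induction applied to $H^+$.
\end{proof}

\section{Sharp Transition of the Decoding Probability}

In this section we prove Theorem~\ref{thm:threshold}. Throughout, $p_0$, $p_1$ and $\delta$ are as in that theorem, and $\eta:=\delta/3$.

\subsection{Additive codes}
Let $X$ be a nonempty set of words, each of weight at least $w>0$. For a fixed $\theta\in(0,1)$, define
\[
\Phi(z):=\sum_{x\in X}\theta^{-s_x(z)} .
\]

\begin{lemma}\label{lem:drift}
For $0<\lambda\le1$ and all $p$, we have $\frac{d}{dp}\E_p[\Phi^\lambda]\ge\lambda(1-\theta)\,w\,\E_p[\Phi^\lambda]$.
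\end{lemma}

\begin{proof}
Let $\Phi_i$ be the part of the sum with $x_i\ne0$, and let $f_i:=(\Phi_i/\Phi)\,\Phi^\lambda$. Then $\sum_if_i\ge w\Phi^\lambda$.

Fix $z$, $i$ and $v\ne0$, and abbreviate $z^v:=z^{i\to v}$ and $z^0:=z^{i\to0}$. By \eqref{eq:step}, $\Phi-\Phi_i$ takes the same value at $z^v$ and $z^0$, while $\Phi_i(z^0)\le\theta\,\Phi_i(z^v)$. By concavity of $t\mapsto t^\lambda$,
\[
\Phi(z^v)^\lambda-\Phi(z^0)^\lambda\ge\lambda\,\Phi(z^v)^{\lambda-1}\big(\Phi(z^v)-\Phi(z^0)\big)\ge\lambda(1-\theta)f_i(z^v).
\]
Both factors of $f_i$ are at least as large at $z^v$ as at $z^0$. Hence $\E_{z\sim p,\,v}[f_i(z^v)]\ge\E_p[f_i]$. Summing over $i$ and using \eqref{eq:russo} completes the proof.
\end{proof}

Theorem~\ref{thm:threshold}(a) is the case $X=C\setminus\{0\}$ of the next proposition.

\begin{proposition}\label{prop:heavy}
Let $C$ be additive, and let $X\subseteq C$ consist of words of weight at least $w>0$. Then
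\[
\Pr\nolimits_{p_0}[z\text{ has a rival in }X]\cdot g(p_1)^2\le\exp\Big(-\frac{\eta^2w}{4\ln q}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is nonempty. Set
\[
\bar p:=p_0+2\eta,\qquad\theta:=\theta(\bar p),\qquad\lambda:=\min\Big\{1,\ \frac{\eta}{2\bar p\ln(1/\theta)}\Big\}.
\]
If $z$ has a rival in $X$, then $\Phi(z)\ge1$. So by Lemma~\ref{lem:drift},
\[
\Pr\nolimits_{p_0}[z\text{ has a rival in }X]\le\E_{p_0}[\Phi^\lambda]\le e^{-\lambda(1-\theta)w\eta}\,\E_{p_0+\eta}[\Phi^\lambda].
\]
By \eqref{eq:step}, $\lambda\ln\Phi$ is $\kappa$-monotone with
$\kappa=2\lambda\ln(1/\theta)\le\eta/\bar p\le\ln\frac{\bar p}{\bar p-\eta}$.
Lemma~\ref{lem:compare}(a) therefore gives $\E_{p_0+\eta}[\Phi^\lambda]\le1/\E_{\bar p}[\Phi^{-\lambda}]$.

Write $\mu:=\mu_{\bar p}$. We have
\[
\Phi(z)^\lambda\le1+\Phi(z)\le\sum_{x\in C}\theta^{-s_x(z)}=\frac{\mu(z+C)}{\mu(z)} .
\]
Since $\sum_{z\in\Omega}\mu(z+C)=1$, the Cauchy--Schwarz inequality gives
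\[
\E_{\bar p}[\Phi^{-\lambda}]\ge\sum_{z\in\Omega}\frac{\mu(z)^2}{\mu(z+C)}\ge\mu(\Omega)^2=g(\bar p)^2\ge g(p_1)^2 .
\]

It remains to check that $\lambda(1-\theta)\ge\eta/(4\ln q)$. If $\lambda=1$, this holds because $1-\theta\ge\eta$ by \eqref{eq:theta}. Otherwise we use $\theta\ln(1/\theta)\le1-\theta$ and $1/\theta\le(q-1)/\bar p$ to get
\[
\frac{\bar p\ln(1/\theta)}{1-\theta}\le\bar p\Big(1+\ln\frac1\theta\Big)\le\bar p\Big(1+\ln\frac1{\bar p}\Big)+\ln(q-1)\le1+\ln(q-1)\le2\ln q .\qedhere
\]
\end{proof}

\subsection{Linear codes}
Now let $C\subseteq\F_q^n$ be linear. For $E\subseteq[n]$ define
\[
N(E):=\dim\{x\in C:\supp(x)\subseteq E\}.
\]
This is a $1$-monotone function on $\{0,1\}^n$. If $N(\supp(z))\ge1$, then subtracting a suitable codeword lowers the weight of $z$, so $z\notin\Omega$. Hence
\begin{equation}\label{eq:gN}
g(p_1)\le\Pr\nolimits_{p_1}[N=0].
\end{equation}

\begin{lemma}\label{lem:erasure}
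We have $\E_{p_0+\eta}[N]\cdot\Pr_{p_1}[N=0]\le\eta^{-1}e^{-\eta^2\dm/2}$.
\end{lemma}

\begin{proof}
Let $f:=e^{\eta N}\mathbf 1\{N\ge1\}$, a nondecreasing function with $f\ge\eta N$. If $N(E)\ge1$, then $E$ contains the support of a nonzero codeword, and deleting any element of that support lowers $N$ by one. So at least $\dm$ elements $i\in E$ satisfy
\[
f(E)-f(E\setminus\{i\})\ge(1-e^{-\eta})f(E)\ge\eta f(E)/2 .
\]
By \eqref{eq:russo}, $\frac{d}{dp}\E_p[f]\ge\frac{\eta\dm}{2}\E_p[f]$. Therefore
\[
\eta\,\E_{p_0+\eta}[N]\le e^{-\eta^2\dm/2}\,\E_{p_0+2\eta}[e^{\eta N}].
\]
Since $\ln\frac{p_1}{p_1-\eta}\ge\eta$, Lemma~\ref{lem:compare}(a) applies to $H=\eta N$. It shows that the last expectation times $\Pr_{p_1}[N=0]$ is at most $1$.
\end{proof}

\begin{lemma}\label{lem:light}
Suppose that $q^\eta\ge\eta^{-4}$, and let $w:=q^{\eta/2}-1$. Then
\[
\Pr\nolimits_{p_0}[z\text{ has a rival of weight at most }w]\le\frac4\eta\,\E_{p_0+\eta}[N].
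\]
\end{lemma}

\begin{proof}
Condition on $E:=\supp(z)$, and let $\nu:=\E_{A\sim\eta}[N(E\cup A)]$. The average of $\nu$ over $E$ is at most $\E_{p_0+\eta}[N]$. So it suffices to bound the conditional probability by $4\nu/\eta$, and we may assume that $\nu<\eta/4$.

Let $a(x):=|\supp(x)\setminus E|$, and let $a_0$ be its minimum over nonzero codewords. The set $A$ covers a given $a_0$-set with probability $\eta^{a_0}$. Thus $\nu\ge\eta^{a_0}$, and in particular $a_0\ge1$.

A rival $x$ must agree with $z$ on at least $a(x)$ coordinates of $\supp(x)\cap E$. The symbols of $z$ on $E$ are independent and uniform in $\F_q\setminus\{0\}$. So if $\wt(x)\le w$, then $x$ is a rival with probability at most
\[
\Big(\frac{w}{q-1}\Big)^{a(x)}\le q^{-\eta a_0/2}\rho^{a(x)},\qquad\text{where }\rho:=\frac{q^\eta-1}{q-1}.
\]
Lemma~\ref{lem:compare}(b), applied to $H(A)=N(E\cup A)\ln q$ with $\kappa=\ln q$, gives
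\[
\sum_{x\in C}\rho^{a(x)}=\E_{A\sim\rho}\big[q^{N(E\cup A)}\big]\le q^\nu .
\]
By a union bound, the conditional probability is at most
$q^{\nu-\eta a_0/2}\le q^{-\eta a_0/4}\le\eta^{a_0}\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Write $D:=\dm$ and $t:=\eta^3D/\ln D$. The claimed bound is $2e^{-t/32}$. This exceeds $1$ when $t<20$, so assume $t\ge20$. As $\eta\le1/3$, we then have $D\ge 3$, $\eta\ge D^{-1/3}$ and $\eta^2D\ge3t\ln D$.

If $q^\eta\le D^8$, then $\ln q\le8\eta^{-1}\ln D$, and part (a) gives the bound $e^{-t/32}$.

Suppose instead that $q^\eta>D^8$. Then $q^\eta\ge\eta^{-4}$, and
\[
w:=q^{\eta/2}-1=(q^{\eta/4}-1)(q^{\eta/4}+1)\ge\frac{\eta\ln q}{4}\,D^2\ge D\ln q .
\]
Apply Proposition~\ref{prop:heavy} to the codewords of weight greater than $w$. Apply Lemma~\ref{lem:light}, Lemma~\ref{lem:erasure} and \eqref{eq:gN} to the others. Together they give
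\[
\Pe(p_0)\,g(p_1)^2\le e^{-\eta^2D/4}+4\eta^{-2}e^{-\eta^2D/2}\le2e^{-\eta^2D/4}\le2e^{-t/32}.
\]
The middle step uses $4\eta^{-2}\le4D^{2/3}\le D^{15}\le e^{\eta^2D/4}$.
\end{proof}

\section{Proof of Main Results}

We return to arbitrary codes. In the next two lemmas, $C\ni0$ is $(p,L)$-list-decodable with $0<p<1-1/q$. We write $r:=\lfloor pn\rfloor$, $\theta:=\theta(p)$ and $\gamma:=(1-\theta)/2$. The first lemma says that large leads are rare.

\begin{lemma}\label{lem:reflect}
Let $y$ be uniform in $S_r$ and let $0\le k\le r$. The expected number of $x\in C$ with $s_x(y)=k$ is at most $L\theta^k$.
\end{lemma}

\begin{proof}
Swapping the symbols $0$ and $x_i$ in each coordinate $i$ is an isometry that exchanges $0$ and $x$. Hence
\[
|\{y\in S_r:d(y,x)=r-k\}|=|\{y\in S_{r-k}:d(y,x)=r\}| .
\]
Sum this over $x\in C$. By list-decodability, each $y\in S_{r-k}$ is counted at most $L$ times on the right. So the expectation is at most $L|S_{r-k}|/|S_r|$. Finally, for $1\le j\le r$,
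\[
\frac{|S_{j-1}|}{|S_j|}=\frac{j}{(q-1)(n-j+1)}\le\theta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:repair}
Let $z$ be uniform in $S_{r-m}$, where $0\le m\le r$. The probability that $z$ has a rival of weight greater than $r$ is at most $\frac L\gamma(1-\gamma)^m$.
\end{lemma}

\begin{proof}
The bound is trivial for $m=0$, so let $m\ge1$. Draw $y$ uniformly from $S_r$, draw a uniform $m$-subset $R$ of $\supp(y)$, and obtain $z$ by setting the coordinates in $R$ to $0$. Then $z$ is uniform in $S_{r-m}$.

Fix $y$ and a codeword $x$ with $\wt(x)>r$, and let $k:=s_x(y)$. For $i\in\supp(y)$ let $\ell_i:=s_x(y)-s_x(y^{i\to0})$, which lies in $\{0,1,2\}$ by \eqref{eq:step}. The lead is a sum over coordinates, so
\[
s_x(z)=k-\sum_{i\in R}\ell_i\qquad\text{and}\qquad\sum_{i\in\supp(y)}\ell_i=k-s_x(0)=k+\wt(x).
\]
If $k<0$, then $x$ is not a rival of $z$. If $k\ge0$, then the $r$ numbers $\ell_i$ have average at least $1$. By convexity $\theta^{\ell/2}\le1-\gamma\ell$ for $\ell\in[0,2]$, so the numbers $\theta^{\ell_i/2}$ have average at most $1-\gamma$.

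Maclaurin's inequality says that the average product of an $m$-subset of a list of nonnegative numbers is at most the $m$th power of their mean. Together with Markov's inequality, it gives
\[
\Pr\nolimits_R[s_x(z)\ge0]\le\theta^{-k/2}\,\E_R\Big[\prod_{i\in R}\theta^{\ell_i/2}\Big]\le\theta^{-k/2}(1-\gamma)^m .
\]
Now sum over $x$ and average over $y$. By Lemma~\ref{lem:reflect}, the result is at most
\[
(1-\gamma)^m\sum_{k\ge0}L\theta^{k/2}=\frac{L(1-\gamma)^m}{1-\sqrt\theta}\le\frac L\gamma(1-\gamma)^m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume that $0$ is sent and let $z\sim p'$. At most $L-1$ nonzero codewords have weight at most $r$. By \eqref{eq:bhatt}, the probability that one of them is a rival is at most $(L-1)Z(p')^{\dm}$.

The weight of $z$ has law $\Bin(n,p')$, and given its weight, $z$ is uniform on the corresponding sphere. If the weight is at most $pn-m$, it equals $r-m'$ for some $m'\ge m$. In that case Lemma~\ref{lem:repair} bounds the probability of a heavier rival by $\frac L\gamma(1-\gamma)^m$.
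\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D:=\dm(C_n)\le n$, and suppose that $D\to\infty$. Fix $\eps\in(0,p/2)$. By Definition~\ref{def:cap} with $L_n=D$, the code $C_n$ is $(p-\eps,D)$-list-decodable for large $n$. At radius $p-\eps$, inequality \eqref{eq:theta} gives $1-\sqrt\theta\ge\gamma\ge\eps/2$. Hence $Z(p-2\eps)\le Z(p-\eps)\le1-(1-p)\eps^2/4$. Theorem~\ref{thm:finite} with $m=\lfloor\eps n/2\rfloor$, together with Hoeffding's inequality, yields
\[
\Pe(p-2\eps)\le De^{-(1-p)\eps^2D/4}+\frac{2n}{\eps}e^{-\eps m/2}+e^{-\eps^2n/2}.
\]
The right side does not depend on $q_n$ and tends to $0$. Letting $\eps$ tend to $0$ slowly enough shows that $\{C_n\}$ achieves capacity.

Conversely, suppose that $D$ is bounded along a subsequence, and take two codewords at distance $D$. On the qSC$_{p'}$ with $p'\le1-1/q$, the output laws of two distinct symbols share mass $qp'/(q-1)\ge p'$. So the output laws of the two codewords share mass at least $(p')^D$. Any decoder therefore fails on one of them with probability at least $(p')^D/2$. For $p'=p-o(1)$ this does not tend to $0$.
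\end{proof}

\appendix

\section{Erasure Channel and Other Symmetric Channels}\label{app:channels}

\begin{proof}[Proof of Theorem~\ref{thm:channels}]
By symmetry, assume that $0$ is sent. Let $A_w$ be the number of codewords of weight $w$, and let $R:=1-h_q(p)$. We first claim that
\begin{equation}\label{eq:weights}
A_w\le|S_w|\,q^{-nh_q(p)+o(n)}\qquad\text{uniformly for }pn\le w\le(1-1/q)n .
\end{equation}
Fix a small $\eps>0$. Choose $u$ so that the qSC$_u$ followed by the qSC$_{p-\eps}$ is the qSC$_{w/n}$. Draw $y\sim u$ and pass it through the qSC$_{p-\eps}$ to get $x$. Let $T$ be the event that $\wt(x)=w$ and $(p-2\eps)n\le d(x,y)\le pn$.

We have $\Pr[\wt(x)=w]\ge1/(n+1)$, so Hoeffding's inequality gives $\Pr[T]\ge1/(2n+2)$ for large $n$. Given $T$, the word $x$ is uniform in $S_w$. On the other hand, given $y$, at most $L$ codewords are compatible with $T$, and each has conditional probability at most $q^{-n(h_q(p)-O(\eps))}$. Thus
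\[
\frac{A_w}{(2n+2)|S_w|}\le\Pr[T\text{ and }x\in C]\le Lq^{-n(h_q(p)-O(\eps))}.
\]
As $\eps$ is arbitrary, \eqref{eq:weights} follows. Averaging over all balls of radius $pn$ also gives $|C|\le q^{Rn+o(n)}$.

Let $Y$ be the channel output. Let $\overline W$ be the output law of $W$ under a uniform input, and put $\Lambda_x:=\prod_iW(Y_i|x_i)/\overline W(Y_i)$. Fix $\tau$ strictly between $R$ and the capacity of $W$. By the law of large numbers, $\Lambda_0>q^{\tau n}$ with probability $1-o(1)$. By the Bhattacharyya bound, the probability that a nonzero codeword of weight at most $pn$ has $\Lambda_x\ge\Lambda_0$ is at most $LZ(W)^{\dm}=o(1)$. By Markov's inequality, it remains to show that
\[
\sum_{x\in C:\ \wt(x)>pn}\E[\Lambda_x]\le q^{Rn+o(n)} .
\]

Let $\alpha:=\sum_yW(y|0)^2/\overline W(y)$ and $\beta:=\sum_yW(y|0)W(y|1)/\overline W(y)$. Then $\alpha+(q-1)\beta=q$ and $\alpha\ge1\ge\beta$. By symmetry, a word $x$ of weight $w$ has $\E[\Lambda_x]=\alpha^{n-w}\beta^w$. The binomial theorem gives $\sum_w|S_w|\alpha^{n-w}\beta^w=q^n$. So by \eqref{eq:weights}, the weights $w\le(1-1/q)n$ contribute at most $q^{Rn+o(n)}$. For larger $w$, the AM--GM inequality gives $\alpha^{n-w}\beta^w\le(\alpha^{1/q}\beta^{1-1/q})^n\le1$. These weights therefore contribute at most $|C|$.
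\end{proof}

\section{Necessity of the Conditions}\label{app:tight}

In the first three subsections, $q$ and $0<p<1-1/q$ are fixed. Random coding gives, for each $L$, a $(p,L)$-list-decodable code of size $\Omega(q^{n(1-h_q(p)-1/L)})$; see \cite[Theorem 7.4.1]{GRS}. Choosing codewords greedily, we can keep a $1/L$ fraction of them with all distances greater than $pn$. We call the result a \emph{base code} with list size $L$, and we may assume that it contains $0$.

\subsection{The constant in the distance condition}

\begin{proposition}
Fix $\eps>0$. Let $D\to\infty$ with $D=o(n)$, and let $L:=\lceil Z(p)^{-(1+\eps)D}\rceil$. There are a constant $p'<p$ and $(p,L)$-list-decodable codes of rate $1-h_q(p)-o(1)$ and distance at least $D$ with the following property. When $0$ is sent over the qSC$_{p'}$, another codeword is strictly closer to the output with probability $1-o(1)$.
\end{proposition}

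\begin{proof}
Let $M:=\lfloor L/2\rfloor=e^{O(D)}$. To a base code with list size $M$, add $M$ independent uniform words of weight $D$ from $\{0,1\}^n$. The result is $(p,L)$-list-decodable and has the stated rate. Two added words share more than $D/2$ ones with probability at most $2^D(D/n)^{D/2}=o(M^{-2})$. So with probability $1-o(1)$ the distance is at least $D$.

Choose $p'<p$ with $Z(p')>Z(p)^{1+\eps}$. With probability $1-o(1)$, the symbol frequencies of $z\sim p'$ are within $n^{-1/3}$ of their means. Fix such a $z$, and let $x$ be an added word. The symbols of $z$ on $\supp(x)$ are $D=o(n)$ samples without replacement. So each outcome has at least $e^{-o(D)}$ times its probability under $D$ independent samples from the qSC$_{p'}$. By Cram\'er's theorem, $\Pr_x[s_x(z)>0]\ge Z(p')^{D+o(D)}$.

This probability is $\omega(1/M)$, so with probability $1-o(1)$ some added word has positive lead. By averaging, some fixed choice of the added words works.
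\end{proof}

\subsection{Linear codes and arbitrary decoders}
Let $q$ be a prime power, and let $\ell\to\infty$ with $\ell=o(n)$. By the Gilbert--Varshamov bound there is a linear code $C'$ of length $\ell$, distance at least $p\ell/2$ and rate $1-h_q(p/2)-o(1)$. A random linear code $C''$ of length $n-\ell$ and suitable rate $1-h_q(p)-o(1)$ has distance $\Omega(n)$ and at most $q^\ell$ codewords in each ball of radius $pn$ \cite{ZP}.

The direct sum $C'\oplus C''$ has rate $1-h_q(p)-o(1)$. It is $(p,L)$-list-decodable with $L=q^{2\ell}$, and it has $\dm\ge\frac p4\log_qL$. But for fixed $p'\in(p/2,p]$, the rate of $C'$ exceeds the capacity of the qSC$_{p'}$. So no decoder for $C'\oplus C''$ is reliable there.

\subsection{The gap between the radius and the noise}
Let $C$ be a base code with list size $n$. Let $p':=p-a/\sqrt n$ for a constant $a>0$, and let $t:=\lfloor pn+n^{1/4}\rfloor$. Each error pattern of weight at least $t$ has probability at most $1/|S_t|$. So the average success probability of any decoder is at most
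\[
\Pr[\Bin(n,p')<t]+\frac{q^n}{|C|\,|S_t|}.
\]
The second term is $o(1)$, because $|S_t|\ge q^{nh_q(p)+\Omega(n^{1/4})}$. Hence the error probability is at least $\Pr[\mathcal N(0,1)>a/\sqrt{p(1-p)}]-o(1)$. Theorem~\ref{thm:finite} with $m=\lceil n^{1/4}\rceil$ matches this up to $o(1)$.

\subsection{The alphabet size for additive codes}

\begin{proposition}\label{prop:additive}
There is $c>0$ such that for all sufficiently large integers $s$ and $K$, some additive code over $\Sigma=\F_2^s$ has $\dm\ge cKs$ and satisfies $0.3\le g(p)\le0.8$ for all $p\in[3/4,\,3/4+c/\sqrt K]$.
\end{proposition}

Here $s=\log_2q$, so the interval has length $\Omega(\sqrt{\log q/\dm})$.

\begin{proof}
Fix $v\ne0$ in $\Sigma$ and let $G:=\{0,v\}^{Ks}\times\Sigma^K$. For $p\in[3/4,4/5]$ and $z\sim p$, consider
\[
\imath(z):=\log_2\frac{|G|\,\mu_p(z)}{\mu_p(z+G)} .
\]
This is a sum of independent terms of size $O(s)$, one for each coordinate. With $\theta=\theta(p)$, they are as follows.
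\begin{itemize}
\item Each of the last $K$ terms is $\log_2(q(1-p))$ with probability $1-p$, and $\log_2\frac{qp}{q-1}$ otherwise.
\item Each other term is $\log_2\frac{2}{1+\theta}$ with probability $1-p$, is $\log_2\frac{2\theta}{1+\theta}$ with probability $\frac p{q-1}$, and is $0$ otherwise.
\end{itemize}
So $\imath$ has variance $\Theta(Ks^2)$. Its mean $I(p)$ satisfies $|I'(p)|=O(Ks)$ and $I(3/4)=Ks/2+O(K)$. Let $k:=\lfloor I(3/4)\rfloor\le0.6Ks$. By the Berry--Esseen theorem, if $c$ is small then $\Pr_p[\imath>k+3]$ and $\Pr_p[\imath\le k-3]$ are both at least $0.4$ throughout the stated interval.

Let $C$ be a uniformly random subgroup of $G$ of size $2^k$. Each coset of $G$ contains $|G|/2^k$ elements of $\Omega$, so $\mu_p(\Omega\cap\{\imath\le k-3\})\le1/8$. Thus $g(p)\le0.6+1/8$ for every choice of $C$.

If $\imath(z)>k+3$, then fewer than $2^{-k-3}|G|$ words of $z+G$ are at least as likely as $z$. Each nonzero element of $G$ lies in $C$ with probability at most $2^k/|G|$. So $z\in\Omega$ with probability at least $7/8$, and therefore $\E_C[g(3/4+c/\sqrt K)]\ge0.35$.

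Finally, the expected number of nonzero codewords of weight at most $cKs$ on the first $Ks$ coordinates is at most $2^{k-(1-h_2(c))Ks}$. For small $c$ and large $Ks$ this is below $0.05$. So some $C$ has both $\dm\ge cKs$ and $g(3/4+c/\sqrt K)\ge0.3$. Since $g$ is nonincreasing, the proposition follows.
\end{proof}

\end{document}
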